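# K-stability of all quasi-smooth Fano threefold weighted complete intersections of index one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every quasi-smooth member of each of the 66 birationally non-rigid families of codimension 2, index 1 Fano threefold weighted complete intersections is K-stable. This completes the proof that all quasi-smooth terminal Fano threefold weighted complete intersections of index 1 are K-stable.

## 1. Introduction

We work over $\mathbb C$. A *Fano WCI* is a well formed, quasi-smooth, terminal threefold weighted complete intersection with $-K_X=\mathcal O_X(1)$. There are 95 families in codimension 1, 85 in codimension 2 and one in codimension 3 [IF, CCC]. We number the 85 families as in [IF, 16.7].

K-stability of every member is known for:

* the 95 families of hypersurfaces, by Campo–Okada [CO], following work of Cheltsov, Kim–Okada–Won and Sano–Tasin;
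* $X_{2,3}\subset\mathbb P^5$, by Zhuang [Z], and $X_{2,2,2}\subset \mathbb P^6$, by Abban–Zhuang [AZ2];
* the 18 singular birationally rigid families of codimension 2, by Okada [O2]. These are Nos. 8, 14, 20, 24, 31, 37, 45, 47, 51, 59, 60, 64, 71, 75, 76, 78, 84, 85.

The remaining 66 families are not birationally rigid [O1]. The best previous result I know for them is that of Kim–Okada–Won [KOW]: a *general* member of one of the eleven families 42, 55, 66, 68, 69, 77, 79–83 has alpha invariant 1, and hence is K-stable. The recent theorem of [CDD] on general weighted complete intersections concerns smooth varieties, whereas all members of these 66 families are singular.

**Theorem.** *Every quasi-smooth member $X$ of each of the 66 families satisfies $\delta(X)>1$. Hence $X$ is K-stable and admits an orbifold Kähler–Einstein metric.*

The second sentence follows from the first by [LXZ] and [LT]. The theorem removes the generality assumption from the K-stability statement of [KOW] and adds 55 families. Combined with the results above, it gives:

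**Corollary.** *Every member of all 181 families of Fano WCIs is K-stable.*

We do not compute alpha invariants, and the criterion $\alpha>3/4$ cannot prove the theorem. For example, take $f_4$ general and
$$X=\{uy_1+z^2+f_4(x_0,x_1,y_1,y_2)=uy_2+x_0^4+x_1^4+y_1^4=0\}\subset\mathbb P(1,1,1,1,2,3).$$
At the $u$-point, give the local coordinates $x_0,x_1,z$ the weights $2,2,1$. Then $y_2$ has weight 8, so $\alpha(X)\le 5/8$.

**Method.** At a singular point we bound the barycenter of a plane Okounkov body using its area and a few of its points. This requires no Zariski decompositions, so it copes with degenerate members. Most smooth points are then excluded by Nadel vanishing.

Compatible bases, adjunction for $\delta$, and this use of Nadel vanishing come from [AZ1]. Barycenter bounds appear in [F], the Seshadri estimate is modelled on [AZ2], and convex-geometric estimates are applied to weighted hypersurfaces in [CFST]. Isolating a point by forms of low degree goes back to Corti–Pukhlikov–Reid.

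## 2. Preliminaries

Throughout,
$$X=\{F_1=F_2=0\}\subset\mathbb P(1,a_1,\dots,a_5)$$
is a quasi-smooth member of one of the 66 families, which are listed in §4. The coordinates are $x_0,\dots,x_5$, with $a_1\le\dots\le a_5$, and $d_j=\deg F_j$. We have $a_5<d_1\le d_2$.

Put $L=-K_X$ and $V=L^3$. Since $\operatorname{Cl}X=\mathbb ZL$, the coordinate ring $R$ is factorial. The singularities are isolated cyclic quotient points. Their indices depend only on the family, and the index $a_5$ always occurs.

A point $p$ of index $r\ge1$ has a *chart* $(\mathbb C^3,0)\to(X,p)$, the quotient by $\mu_r$, obtained by setting a nonvanishing coordinate equal to 1. Forms become semi-invariant functions on the chart. Orders of vanishing, multiplicities and smoothness of subvarieties at $p$ always refer to the chart.

A *hyperplane section* is a divisor $\{h=0\}$, where the form $h$ contains some variable as a monomial. We use three elementary facts.

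**(F1)** *A hyperplane section is prime and has isolated singularities* (cf. [O2, §2.1]). The form $h$ is irreducible in $R$. Along a curve of singular points we would have $dh=\alpha_1dF_1+\alpha_2dF_2$, with $\alpha_j$ regular and homogeneous of degree $\deg h-d_j<0$. Then $\alpha_j=0$, which is absurd.

**(F2)** *Neither $F_j$ lies in the square of an ideal generated by four variables.* Otherwise it is singular along a coordinate line, and this line meets the other hypersurface.

**(F3)** *If $a_i>1$ is not the index of a point of $X$, then a power of $x_i$ occurs in $F_1$ or $F_2$.*

For a divisorial valuation $v$, let $A(v)$ be its log discrepancy, and let $S(v)=\lim S_m(v)$. Here $S_m(v)$ is the maximum of $v(D)$ over $m$-basis type divisors $D\sim_{\mathbb Q}L$, and $m$ is always sufficiently divisible. Then $\delta(X)=\inf A/S$. We use the following results.

* For every $\varepsilon>0$ and all $m\gg0$, we have $S_m(v)\le(1+\varepsilon)S(v)$ for all $v$ [BJ].
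* Any two filtrations of a finite-dimensional vector space have a common compatible basis [AZ1].
* If $\delta(X)\le1$, then a divisorial valuation computes it [LXZ, Theorem 1.2].

A prime divisor in $|cL|$ has $S=1/(4c)$.

Call a point $p$ **good** if $A(v)>S(v)$ for every $v$ whose center contains $p$. Call it **very good** if $A(v)\ge\frac43S(v)$ for all such $v$.

## 3. A local criterion

Let $p$ have index $r$. Let $H=\{h=0\}\in|cL|$ be a hyperplane section that is smooth at $p$, and let $\xi,\eta$ be forms that are local coordinates on its chart. Put
$$W=rcV.$$

We use three kinds of orders on monomials in $\xi,\eta$. The *lexicographic order* compares the exponents of $\xi$ first. For coprime positive weights $w=(w_1,w_2)$, the *first $w$-order* compares weights and then exponents of $\xi$. The *second $w$-order* compares weights and then exponents of $\eta$.

Fix an order. For a nonzero form $f\in R/(h)$, let $\nu(f)\in\mathbb N^2$ be the exponent of its least monomial. Let $\Delta$ be the closed convex hull of the points $\nu(f)/\deg f$. It contains $0$.

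Forms of large degree realize all jets of the appropriate character. So the vectors $(\deg f,\nu(f))$ generate a sublattice of index $r$ in $\mathbb Z^3$. By the theory of Okounkov bodies [KK], the normalized values in degree $k$ equidistribute in $\Delta$ as $k\to\infty$, and
$$2\operatorname{area}\Delta=W.$$

Let $B=(B_1,B_2)$ be **three times** the barycenter of $\Delta$. When $w$ is given, $\Delta,B$ refer to the first $w$-order and $\Delta',B'$ to the second.

**Proposition 3.1.**

(a) *If $B_1,B_2\le3$, then $p$ is very good.*

(b) *If $B_1,B_2\le4$ and they are not both equal to $4$, then $p$ is good.*

(c) *Suppose that $w_1\ge2$, or that $w=(1,1)$ and $\xi,\eta$ have different $\mu_r$-characters. Then $p$ is good provided*
$$B_1\le4,\qquad B_2'<4,\qquad B_2<8,\qquad w\cdot B<4(w_1+w_2).$$

(d) *If $r=1$ and $w=(1,1)$, then $4S(\operatorname{ord}_p)\le 1/c+B_1+B_2$.*

*Proof.* Let $v$ have center $Z\ni p$. We may assume $\dim Z\le1$. Filter $R_m$ by powers of $h$, and refine the graded pieces $(R/h)_{m-ci}$ by $\nu$. Choose a basis compatible with this filtration and with $v$.

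Its basis type divisor is $D=\sigma_mH+D'$, where $H\not\subset\operatorname{Supp}D'$, $\sigma_m\to1/(4c)$ and $v(D)=S_m(v)$. Put $\Gamma=D'|_H$. The mean of $(m-ci)/m$ over the basis tends to $3/4$, so
$$\nu(\Gamma)\to B/4.$$
This proves (d).

By semicontinuity, the log canonical threshold of $\Gamma$ is at least that of its least monomial, and at least that of its initial form for any weight. In case (a), it follows that $\lambda\Gamma$ is log canonical (lc) for each $\lambda<4/3$ and $m\gg0$. By inversion of adjunction, $(X,H+\lambda D')$ is lc at $p$. Hence $A(v)\ge\lambda S_m(v)$, proving (a).

In case (b), assume $B_2<4$; the other case is symmetric. We claim that in cases (b) and (c) there is $\varepsilon>0$ such that
$$\lambda\Gamma+\varepsilon\{\eta=0\}\ \text{ is lc for each }\lambda<1\text{ and }m\gg0.\tag{1}$$
In case (b) this follows from the least monomial.

In case (c), write the initial form of $\Gamma$ as
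$$\xi^{\beta_1}\eta^{\beta_2}\prod_{\theta\ne0}(\xi^{w_2}-\theta\eta^{w_1})^{\gamma_\theta}.$$
By inversion of adjunction on the weighted blow-up, such a divisor is lc if all its exponents are at most 1 and its weight is at most $w_1+w_2$. We check these conditions in the limit.

* The weight tends to $w\cdot B/4$, and $\beta_1\to B_1/4$.
* In each $(R/h)_{m-ci}$, the initial forms of our basis are a basis of the space of initial forms. Their total order along $\eta=0$ is at most that of a basis compatible with the second order. So $\limsup\beta_2\le B_2'/4$.
* We have $\beta_2+w_1\sum\gamma_\theta\to B_2/4<2$. Either $w_1\geq 2$, or $\mu_r$ moves every $\theta$ and preserves the $\gamma_\theta$. In both cases $\gamma_\theta<1$ for $m\gg0$.

This proves (1).

Choose $g\in\mathcal O_{X,p}$ with $g|_H=\eta^n$ for some $n>0$. If $Z\not\subset H$, we can choose $g$ vanishing on $Z$, because $I_Z+I_H$ is $\mathfrak m_p$-primary. Inversion of adjunction applied to (1) gives, in the limit,
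$$A(v)\ge S(v)+\tfrac34v(H)+\tfrac\varepsilon n v(g)>S(v).\qquad\square$$

Define
$$\Phi(t,k,g)=t+\frac{(W-tg)^2}{Wk},\qquad \Phi(t,k)=\Phi(t,k,0)=t+\frac Wk .$$

**Lemma 3.2.** *Suppose the slices of $\Delta$ on which the $i$-th coordinate equals $0$ and $t$ have lengths at least $g\geq 0$ and $k>0$, respectively. Then $B_i\le\Phi(t,k,g)$. In particular:*

* *if $(0,k)\in\Delta$, then $B_1\le W/k$;*
* *if $(k,0)\in\Delta$, then $B_2\le W/k$.*

*If two points of $\Delta$ have the same $w$-weight $t$, and their first coordinates differ by $k$, then $w\cdot B\le t+w_2W/k$.*

*Proof.* The slice length $f$ is concave on its support and has integral $W/2$. Put $T=(W-tg)/k$; then $T\ge t$. Let $f_0$ be the piecewise linear function through $(0,g),(t,k),(T,0)$, omitting the first point if $t=0$. It also has integral $W/2$.

By concavity, $f\ge f_0$ on $[0,t]$, and $f-f_0$ changes sign at most once, from positive to negative. So the first moment of $f$ is at most that of $f_0$. This gives $B_i\le t+T^2k/W$.

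For the last statement, apply the same argument to the image of $\Delta$ under $(t_1,t_2)\mapsto(w_1t_1+w_2t_2,t_1)$. $\square$

We say that forms *isolate* $p$ if $p$ is an isolated point of their common zero set on $H$.

**Lemma 3.3.** *Let $0<\epsilon\le3$. Suppose $r\,L\cdot C\ge\epsilon\operatorname{mult}_pC$ for all curves $C\subset H$ through $p$. This holds if $p$ is isolated by forms $f$ with $\operatorname{ord}_p(f|_H)\ge\epsilon\deg f$. Then, for $w=(1,1)$,*
$$B_1,B_2\le W/\epsilon,\qquad B_1+B_2\le\epsilon+W/\epsilon .$$
*Thus $p$ is good if $W/\epsilon\le4$, and very good if $W/\epsilon\le3$.*

*Proof.* Blow up the origin of the chart of $H$ and take the quotient. Let $E$ be the $\mathbb Q$-divisor that pulls back to the exceptional curve. By hypothesis $L-\epsilon E$ is nef, so $L-tE$ is ample for $0<t<\epsilon$.

By Serre vanishing, $\xi^{mt}$ and $\eta^{mt}$ are initial forms of sections of $mL$, for rational such $t$ and suitable $m$. Hence $(\epsilon,0),(0,\epsilon)\in\Delta$. Apply Lemma 3.2 and Proposition 3.1. $\square$

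**Lemma 3.4.** *Suppose $h$ is a variable and $H$ is quasi-smooth along a coordinate line $\ell=\mathbb P(a,b)\subset H$ through $p$, with $\gcd(a,b)=1$. Let $e$ be the largest weight of the remaining three variables. Suppose $\xi$ is a local equation of $\ell$ on $H$. Then, for the lexicographic order,*
$$B_1<\frac1e+\frac{eabcV-1}{e+a+b+c-1},\qquad B_2\le W\deg\xi .$$

*Proof.* We have $L\cdot\ell=1/(ab)$. Orbifold adjunction gives $\ell^2=-(a+b+c-1)/(ab)$ on $H$. The three remaining variables cut out $\ell$, so $L-\ell/e$ is nef.

By Serre vanishing, the slice of $\Delta$ with first coordinate $t\in[0,1/e]$ has length at least $r(L-t\ell)\cdot\ell$. Apply Lemma 3.2 with $t=1/e$, and use $\Phi(t,k,g)<t+(W-tg)/k$. The bound on $B_2$ follows from $(1/\deg\xi,0)\in\Delta$. $\square$

## 4. Singular points: numerical tests

This section and the next prove the following.

**Proposition 4.1.** *Every singular point of $X$ is good. In Nos. 2 and 3 it is very good.*

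Let $p$ have index $r>1$. The differentials of the variables whose weights are not divisible by $r$ span the cotangent space of the chart. Choose a basis $z_1,z_2,z_3$ among these variables greedily, in order of increasing weight. Call their weights $(c_1,c_2,c_3)$ the *triple* of $p$. It can vary within a family, but it obeys two rules.

**(R1)** No $c_i$ is divisible by $r$, and the multisets $\{0,c_1,c_2,c_3,d_1,d_2\}$ and $\{1,a_1,\dots,a_5\}$ agree modulo $r$. This is the conormal sequence, read as a sequence of $\mu_r$-representations.

**(R2)** Suppose that $r<a_5$, that exactly one variable $s$ has weight $r$, that at most one weight is a proper multiple of $r$, and that $d_j=r+a_5$ for some $j$. Then some variable of weight $a_5$ is not among the $z_i$.

Indeed, $s(p)\ne0$. Quasi-smoothness at a point of index $a_5$ forces a monomial $us$ in $F_j$, with $\deg u=a_5$. So $\partial F_j/\partial u\,(p)\ne0$.

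**Test A.** Take $H=\{z_1=0\}$. The forms $z_2,z_3$ isolate $p$, so by Lemma 3.3 the point $p$ is good if
$$rVc_1c_3\le4.\tag{A}$$

The table lists the families and the indices of their singular points [IF, 16.7]. Its last column lists **every** index and triple allowed by (R1) and (R2) that violates (A), together with the argument that treats it. The number after C or C\* is the left side of inequality (C) below. Entries marked S are treated in §5.

| No. | $d_1,d_2$ | $a_1,\dots,a_5$ | $V$ | indices | failures of (A) |
|---|---|---|---|---|---|
|2|3,3|1,1,1,1,2|9/2|2|2:(1,1,1) D|
|3|3,4|1,1,1,2,2|3|2|2:(1,1,1) D|
|4|4,4|1,1,1,2,3|8/3|3|3:(1,1,2) D|
|5|4,4|1,1,2,2,2|2|2||
|6|4,5|1,1,2,2,3|5/3|2,3|2:(1,1,3) C\* 10/3; 3:(1,1,2) S|
|7|4,6|1,1,2,3,3|4/3|3|3:(1,1,2) D|
|9|5,6|1,1,2,3,4|5/4|2,4|2:(1,1,3) S; 4:(1,1,3) S|
|10|5,6|1,2,2,3,3|5/6|2,3|2:(1,1,3) C\* 5/2; 2:(1,3,3) S; 3:(1,1,2) C\* 15/4|
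|11|6,6|1,1,2,3,5|6/5|5|5:(1,2,3) S|
|12|6,6|1,2,2,3,4|3/4|2,4|2:(1,1,3) C 3; 4:(1,1,3) C 3|
|13|6,6|1,2,3,3,3|2/3|3||
|15|6,7|1,2,2,3,5|7/10|2,5|2:(1,1,3) C 7/2; 2:(1,1,5) C\* 21/10; 2:(1,3,5) S; 5:(1,2,3) S|
|16|6,7|1,2,3,3,4|7/12|2,3,4|3:(1,2,4) C\* 7/2; 4:(1,1,3) C\* 7/2|
|17|6,8|1,1,3,4,5|4/5|5|5:(1,1,4) B|
|18|6,8|1,2,3,3,5|8/15|3,5|3:(1,1,5) C\* 12/5; 5:(1,2,3) S|
|19|6,8|1,2,3,4,4|1/2|2,4|4:(1,1,3) C 4|
|21|6,9|1,2,3,4,5|9/20|2,4,5|2:(1,1,5) C\* 9/5; 2:(1,3,5) S; 4:(1,1,3) S; 5:(1,2,3) S|
|22|7,8|1,2,3,4,5|7/15|2,3,5|3:(1,2,4) C 7/2; 5:(1,1,4) C 7/2|
|23|6,10|1,2,3,5,5|2/5|5|5:(1,2,3) B|
|25|8,9|1,2,3,4,7|3/7|2,7|7:(1,3,4) D|
|26|8,9|1,3,4,4,5|3/10|4,5|4:(1,3,5) C\* 18/5; 5:(1,1,4) C\* 3|
|27|8,9|2,3,3,4,5|1/5|2,3,5|2:(3,3,5) E|
|28|8,10|1,2,3,5,7|8/21|3,7|3:(1,1,5) C 4; 7:(1,2,5) S|
|29|8,10|1,2,4,5,6|1/3|2,6|6:(1,1,5) C 4|
|30|8,10|1,3,4,5,5|4/15|3,5|5:(1,1,4) C 10/3|
|32|9,10|1,2,3,5,8|3/8|2,8|8:(1,3,5) D|
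|33|9,10|1,3,4,5,6|1/4|3,4,6|4:(1,3,5) C 3; 6:(1,1,5) C 3|
|34|9,10|2,2,3,5,7|3/14|2,7|2:(3,5,7) E; 7:(1,2,5) C 3|
|35|9,10|2,3,4,5,5|3/20|2,4,5|2:(3,5,5) E|
|36|8,12|1,3,4,5,7|8/35|5,7|5:(1,1,4) C 4; 7:(1,3,4) S|
|38|9,12|2,3,4,5,7|9/70|2,5,7||
|39|10,11|2,3,4,5,7|11/84|2,3,4,7|2:(3,5,7) E; 7:(1,2,5) C 11/6|
|40|10,12|1,3,4,5,9|2/9|3,9|9:(1,4,5) D|
|41|10,12|1,3,5,6,7|4/21|3,7|7:(1,1,6) C 10/3|
|42|10,12|1,4,5,6,6|1/6|2,6|6:(1,1,5) C 3|
|43|10,12|2,3,4,5,8|1/8|2,4,8|8:(1,3,5) C 3|
|44|10,12|2,3,5,5,7|4/35|5,7||
|46|10,12|3,3,4,5,7|2/21|3,7|3:(4,5,7) E|
|48|11,12|1,4,5,6,7|11/70|2,5,7|5:(1,4,6) C 22/7; 7:(1,1,6) C 11/4|
|49|10,14|1,2,5,7,9|2/9|9|9:(1,2,7) B|
|50|10,14|2,3,5,7,7|2/21|3,7||
|52|10,15|2,3,5,7,8|5/56|2,7,8||
|53|12,13|3,4,5,6,7|13/210|2,3,5,7|3:(4,5,7) E|
|54|12,14|1,3,4,7,11|2/11|11|11:(1,4,7) D|
|55|12,14|1,4,6,7,8|1/8|2,4,8|8:(1,1,7) C 3|
|56|12,14|2,3,4,7,10|1/10|2,10|10:(1,3,7) C 3|
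|57|12,14|2,3,5,7,9|4/45|3,5,9|9:(1,2,7) C 2|
|58|12,14|3,4,5,7,7|2/35|5,7||
|61|12,15|1,4,5,6,11|3/22|2,11|11:(1,5,6) D|
|62|12,15|3,4,5,6,9|1/18|2,3,9||
|63|12,15|3,4,5,7,8|3/56|4,7,8||
|65|14,15|2,3,5,7,12|1/12|2,3,12|12:(1,5,7) D|
|66|14,15|2,5,6,7,9|1/18|2,6,9|2:(5,7,9) E|
|67|14,15|3,4,5,7,10|1/20|4,5,10||
|68|14,15|3,5,6,7,8|1/24|3,6,8||
|69|14,16|1,5,7,8,9|4/45|5,9|9:(1,1,8) C 14/5|
|70|14,16|3,4,5,7,11|8/165|3,5,11|3:(4,5,7) C 16/5|
|72|15,16|2,3,5,8,13|1/13|2,13|13:(1,5,8) D|
|73|15,16|3,4,5,8,11|1/22|4,11||
|74|14,18|2,3,7,9,11|2/33|3,11|11:(1,2,9) C 7/3|
|77|16,18|1,6,8,9,10|1/15|2,3,10|10:(1,1,9) C 8/3|
|79|18,20|4,5,6,9,14|1/42|2,3,14||
|80|18,20|4,5,7,9,13|2/91|7,13||
|81|18,20|5,6,7,9,11|4/231|3,7,11||
|82|18,22|2,5,9,11,13|2/65|5,13|13:(1,2,11) C 9/5|
|83|20,21|3,4,7,10,17|1/34|2,17|17:(1,7,10) C 7/2|

For each entry of the last column, at most one weight is a proper multiple of $r$. So after a change of coordinates, $p$ is the coordinate point of a variable $s$ of weight $r$.

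Call the two variables other than $s,z_1,z_2,z_3$ *eliminated*. By the greedy choice, we can subtract terms $s^nz_i$ from them so that they vanish to order at least 2 at $p$. Let $e_0$ be the larger of their weights. When $c_1=1$, we take $z_1$ to be a general form of degree 1. Except in Test E, we take $H=\{z_1=0\}$.

**Test B** (Nos. 17, 23, 49). On $\{x_0=x_1=x_2=0\}$, the form $F_1$ restricts to a nonzero multiple of $x_3^2$, by (F3). The form $F_2$ does not vanish on the line $x_3=0$ in this plane, by (F3) or because the singularities are isolated. So $x_0,x_1,x_2$ isolate $p$, and $W/\epsilon=rVa_2=4$.

**Test C.** The entries marked C or C\* satisfy
$$rVc_1\max(c_2,e_0/2)\le4.\tag{C}$$
Let $\ell$ be the coordinate line with coordinates $s,z_3$. If $\ell\not\subset X$, then $z_2$ and the eliminated variables isolate $p$, so $p$ is good by (C). This is always so for the unstarred entries, because there $c_3$ is not an index.

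Suppose $\ell\subset X$ for a starred entry. Then $\ell=\mathbb P(a,b)$ with $a,b\ge2$ coprime. By (R1), or by the listed triple, both coordinate points of $\ell$ have $c_1=1$, and at least one has $c_2=1$.

So for general forms $x,x'$ of degree 1, the section $dx\wedge dx'$ of $\det N^*_{\ell/X}(2)=\mathcal O(a+b+1)$ is nonzero. Since $a+b+1<2ab$, it has no double zero away from the coordinate points. Hence $dx$ and $dx'$ have no common zero on $\ell$, and a general $H\in|L|$ is quasi-smooth along $\ell$.

Lemma 3.4 with $\xi=z_2$ gives $B_2\le Wc_2\le4$. For Nos. 6, 10, 15, 16, 18, 21, 26 respectively, it gives
$$B_1<\tfrac{45}{14},\ \tfrac{25}{12},\ \tfrac73,\ \tfrac73,\ \tfrac{80}{33},\ \tfrac{79}{44},\ \tfrac{105}{52}.$$
So $p$ is good.

**Test D.** We first set up notation for all entries marked D or S with $r=a_5$. Here $c_1=1$, $c_2+c_3=r$ and $d_2\le2r$. Writing $u=s$, we can choose the eliminated variables $y_1,y_2$ so that
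$$F_j=uy_j-G_j,\qquad G_j\text{ independent of }u.\tag{2}$$

Put $\xi=z_2$ and $\eta=z_3$. Let $g_j(\xi,\eta)$ be the restriction of $G_j$ to $z_1=y_1=y_2=0$. Solving (2) on $H$, with $u=1$ and $w=(c_2,c_3)$, gives
$$y_j=g_j+(\text{terms of weight}\ge d_j+r).\tag{3}$$
If $g_1,g_2$ have no common zero on $\mathbb P(c_2,c_3)$, then $y_1,y_2$ isolate $p$. Lemma 3.3 then applies with
$$\epsilon=\min_j\frac{\lceil d_j/c_3\rceil}{d_j-r}.$$

By (F1), $X\cap\{y_1=y_2=0\}$ is a curve. It is therefore a cone over a finite subset of $\mathbb P(1,c_2,c_3)$. Since $H$ is general, we obtain:

**(G)** If $c_2=1$, then $g_1,g_2\ne0$, and their only possible common zero is $\xi=0$. If also $c_3=1$, they have none.

So there is no common zero in Nos. 2, 3, 4, 7, by (G) and (F3). In Nos. 25, 32, 40, 54, 61, 65, 72 we have $d_2<c_2c_3$, so each $g_j$ has at most one term. Neither $c_2$ nor $c_3$ is an index, so again there is no common zero. For these eleven families, in the order listed,
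$$W/\epsilon=3,\ 3,\ 4,\ 4,\ 2,\ 3,\ 2,\ 3,\ 2,\ 1,\ \tfrac32 .$$
So $p$ is good, and it is very good in Nos. 2 and 3.

**Test E.** Take $H\in|c_3L|$ general. It is smooth at $p$. The eliminated variables isolate $p$ on $H$ unless they both vanish on a base curve of $|c_3L|$ through $p$.

For $r=2$, the system contains a monomial $s^nz_i$ for each $i$, so there is no base curve through $p$. For $r=3$, it contains $sz_1$ and $z_3$, so such a curve would be the coordinate line $\mathbb P(3,5)$. This line is not on $X$: No. 46 has no point of index 5, and in No. 53 that point has triple $(1,4,6)$.

Thus we may take $\epsilon=2/e_0$. For Nos. 27, 34, 35, 39, 46, 53, 66 we get
$$W/\epsilon=4,\ 3,\ 3,\ \tfrac{11}3,\ 3,\ \tfrac{39}{10},\ 3.$$

## 5. The remaining singular points

In this section $H\in|L|$ is general, so $W=rV$. Every body contains $(1/c_2,0)$ and $(0,1/c_3)$. All numerical bounds come from Lemma 3.2, and "(b)" and "(c)" refer to Proposition 3.1. We write $\operatorname{in}$ for the initial form and normalize nonzero coefficients by rescaling.

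When $r=a_5$ we use (2) and (3), with $w=(c_2,c_3)$ unless another weight is stated. Terms of $G_1$ divisible by $y_1$ can be absorbed into $u$.

### 5.1. No. 6, index 3

Here $W=5$. If $\eta^2$ occurs in $g_1$, Test D applies with $W/\epsilon=10/3$.

Otherwise $X$ contains the $(\eta,u)$-line. Modulo the square of its ideal,
$$F_1\equiv uy_1-\alpha\eta y_2,\qquad F_2\equiv uy_2-\eta^2l,$$
where $\deg l=1$. Quasi-smoothness along the line forces $\alpha\ne0$, and forces $l,y_1$ to be independent. So $\xi\eta^2$ occurs in $g_2$. By (G), $g_1=\gamma\xi^2\eta+\lambda\xi^4$ is nonzero.

Take $w=(2,1)$ if $\gamma\ne0$, and $w=(1,1)$ if $\gamma=0$. Then $\operatorname{in}y_2=\xi\eta^2$, and $\operatorname{in}y_1$ is $\xi\eta^3+\gamma\xi^2\eta$ or $\xi\eta^3+\lambda\xi^4$, respectively. In both cases $(1,3)\in\Delta$, so $B_1\le\Phi(1,3)=8/3$. Also $B_2\le5$.

* If $\gamma\ne0$, then $(2,1),(\frac12,1)\in\Delta'$. So $B_2'\le\Phi(1,\frac32,1)=47/15$, and $w\cdot B\le31/3<12$.
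* If $\gamma=0$, then $(4,0)\in\Delta'$. So $B_2'\le5/4$, and $w\cdot B\le23/3<8$.

In both cases (c) applies.

### 5.2. No. 9

Use the coordinates (2) of the point of index 4. By (F3), $\eta^2$ occurs in $G_2$. Modulo the square of the ideal of the weight one variables,
$$F_1\equiv uy_1-\alpha y_2\eta-y_2^2l,\qquad \deg l=1.$$
If $\alpha=0$, then $l$ and $y_1$ are independent, since otherwise a change of $u$ contradicts (F2).

**Index 2** ($W=5/2$). The triple $(1,1,3)$ means that $\alpha=0$. Change $u$ so that $p$ is the $y_2$-point. Then $\xi=y_1$ and $\eta$ are local coordinates on $H$. The equations give $u\equiv\eta^2\pmod\xi$ and $l\equiv\xi\eta^2\pmod{\xi^2}$. For the lexicographic order $(1,2)\in\Delta$. So $B_1\le\Phi(1,2)=9/4$ and $B_2\le5/2$, and (b) applies.

**Index 4** ($W=5$). On $H$,
$$G_1=\gamma\xi^2\eta+\lambda\xi^5+\alpha y_2\eta+\kappa y_2\xi^3+\kappa'y_2^2\xi .$$
Here $(\gamma,\lambda)\ne(0,0)$ by (G), and $\kappa'\ne0$ if $\alpha=0$.

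*Case $\gamma\ne0$.* Change $\eta$ so that $g_1=\xi^2\eta$. Then $g_2=\eta^2+\mu'\xi^3\eta+\mu\xi^6$, with $\mu\ne0$ by (G). The degree 4 form $\xi^2y_2-(\eta+\mu'\xi^3)y_1$ has initial form $\mu\xi^8$. Thus $(0,1),(2,1),(2,0)\in\Delta$. So $B_1\le\Phi(2,1,1)=19/5$ and $B_2\le5/2$, and (b) applies.

*Case $\gamma=0$, $\alpha\ne0$.* Take $w=(3,5)$. Then $\operatorname{in}y_2=\eta^2$ and $\operatorname{in}y_1=\lambda\xi^5+\alpha\eta^3$. So $B_1\le5/3$, $B_2'\le1$ and $B_2\le5$. The points $(1,0),(0,\frac35)$ give $w\cdot B\le28<32$. So (c) applies.

*Case $\gamma=\alpha=0$.* Take $w=(1,1)$. Then $\operatorname{in}y_2=\eta^2$ and $\operatorname{in}y_1=\lambda\xi^5+\kappa\xi^3\eta^2+\kappa'\xi\eta^4$. So $B_1\le\Phi(1,4)=9/4$, $B_2'\le1$ and $B_2\le5$. The points $(1,0),(0,1)$ give $w\cdot B\le6$. So (c) applies.

### 5.3. Nos. 11, 15, 18, 21, index 5

Here $w=(2,3)$ and $\deg y_1=1$. Put $n=\deg y_2$, which is $1,2,3,4$ respectively. Then $W=(5+n)/n$.

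**Case 1: $\eta^2$ occurs in $g_1$.** By (F3), this always holds in No. 15, and it holds in No. 11 after possibly swapping the equations. We have $(0,2)\in\Delta$, so $B_1\le3$.

Subtract a multiple of $F_1$ from $F_2$, and rename $y_2$, so that $g_2$ has degree at most 1 in $\eta$. If $g_2\ne0$, it is a single monomial.

Suppose $g_2=0$, and work on $X$ before choosing $H$. Let $x_0$ be a weight one local coordinate. Absorb the term $y_2\xi\eta$ of $G_2$ into $u$, and subtract suitable multiples of $x_0F_1$ and $y_1F_1$. We obtain
$$F_2\equiv l\,k\pmod{(x_0,y_1,y_2,u)^2},$$
where $l\in\langle x_0,y_1\rangle$, and $k=\xi\eta,\ \xi^3,\ \xi^2\eta,\ \xi^4$ respectively. By (F2), $l\ne0$. So on a general $H$ we have $\operatorname{in}y_2=g_1k$.

The point $(i,j)=\nu(y_2)/n$ of $\Delta$ is therefore as follows.

| | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
|---|---|---|---|---|
|$g_2\ne0$|$(3,0)$|$(1,\frac12)$|$(\frac43,0)$|$(\frac34,\frac14)$|
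|$g_2=0$|$(1,3)$|$(\frac32,1)$|$(\frac23,1)$|$(1,\frac12)$|

Except for $(1,3)$, we get $B_2\le\Phi(j,i,\frac12)\le233/64$, and (b) applies.

In the remaining case $n=1$ and $g_2=0$, and we may write $g_1=\eta^2+\xi^3$ by (F3). Consider the degree 8 forms
$$y_1^6\xi,\quad y_1^4y_2\eta,\quad y_1^2y_2^2\xi^2,\quad y_2^3\xi\eta .$$
Their initial forms are $\xi g_1^3$ times
$$g_1^3,\quad g_1^2\eta^2,\quad g_1\xi^3\eta^2,\quad \xi^3\eta^4.$$
These four span all cubic forms in $\xi^3,\eta^2$. So some combination has initial form $\xi^{10}g_1^3$, and $(\frac54,\frac34)\in\Delta$. Together with $(0,\frac{19}{12})$, this gives
$$w\cdot B\le\tfrac{19}4+\tfrac{72}5<20.$$
In particular $B_2<8$. Finally $(3,0)\in\Delta'$ gives $B'_2\le2$. So (c) applies.

**Case 2: No. 21 with $g_1=\lambda\xi^3$** ($W=9/4$). By (F3), $\eta^3$ occurs in $g_2$. So $(0,\frac34)\in\Delta$ and $B_1\le3$. If $\lambda\ne0$, then $B_2\le3/4$.

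If $\lambda=0$, then $y_1=\xi y_2$ on $H$; this monomial occurs by quasi-smoothness at the point of index 4. So $(1,3)\in\Delta$, and by convexity $(\frac58,\frac34)\in\Delta$. Hence $B_2\le\Phi(\frac34,\frac58,\frac12)=13/4$. In both cases (b) applies.

**Case 3: No. 18 with $g_1=\lambda\xi^3$** ($W=8/3$). The $\eta$-point lies on $X$. Quasi-smoothness there forces $y_2\eta$ to occur in $G_1$ and $\xi\eta^2$ to occur in $G_2$. After changing $u$ and $\eta$, on $H$ we have
$$y_1=\lambda\xi^3+y_2\eta,\qquad y_2=\xi\eta^2+\beta\xi^4+(\text{terms of weight}\ge13).$$

If $\lambda\ne0$, we may assume $\beta=0$, by first subtracting a multiple of $\xi F_1$ from $F_2$. The degree 7 form $y_1\eta^2-\lambda\xi^2y_2$ equals $y_2\eta^3-\lambda\xi^2(y_2-\xi\eta^2)$ on the chart, so it has $\nu=(1,5)$. Hence $B_1\le\Phi(\frac17,\frac57)=407/105$. Also $B_2\le8/9$, since $(3,0)\in\Delta$.

If $\lambda=0$, then $\beta\ne0$ by (F3). We have $\nu(y_1)=(1,3)$. The degree 6 form $y_2^2-\xi\eta y_1$ equals $y_2(y_2-\xi\eta^2)$, so it has $\nu=(5,2)$. Hence $B_1\le\Phi(\frac12,\frac32)=41/18$ and $B_2\le\Phi(\frac13,\frac56)=53/15$.

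In both cases (b) applies.

### 5.4. Nos. 28 and 36, index 7

In No. 28, $W=8/3$ and $w=(2,5)$. By (F3), $\eta^2$ occurs in $g_2$, and either $\xi^4$ occurs in $g_1$ or $\xi^5$ occurs in $g_2$. So $(0,\frac23)\in\Delta$ and $(\frac53,0)\in\Delta'$. This gives $B_1\le4$ and $B_2'\le8/5$.

In No. 36, $W=8/5$ and $w=(3,4)$. By (F3), $\xi^4$ occurs in $g_2$, and either $\eta^2$ occurs in $g_1$ or $\eta^3$ occurs in $g_2$. So $(0,\frac35)\in\Delta$ and $(\frac45,0)\in\Delta'$. This gives $B_1\le8/3$ and $B_2'\le2$.

The points $(1/c_2,0)$ and $(0,1/c_3)$ give $w\cdot B\le1+c_2c_3W$. This is $83/3$ and $101/5$ respectively, and both are less than 28. In particular $B_2<7$. So (c) applies.

### 5.5. The other points of Nos. 10, 15, 21

For the three entries of index 2, the variables on $H$ are $s,\xi,\eta$, an eliminated variable $y$ of weight 1, and an eliminated variable $z$ of even weight. By the greedy choice of the triple, the equation of odd degree contains no monomial $s^n\xi$ or $s^n\eta$. We write $\sim$ for equality up to a unit on the chart.

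**No. 10, triple $(1,3,3)$** ($W=5/3$). The equations give $y\sim z\,l(\xi,\eta)$ and $z\sim q(\xi,\eta)$, with $l$ linear and $q$ quadratic. By quasi-smoothness at the points of index 3, $q$ has distinct roots and is coprime to $l$. So we may take $q=\xi\eta$.

For $w=(1,1)$, the initial forms of the degree 4 forms $y\xi,y\eta,z^2$ span $\xi\eta\cdot\langle\xi^2,\xi\eta,\eta^2\rangle$. Thus $(\frac14,\frac34),(\frac34,\frac14)\in\Delta$. So $B_1,B_2\le\Phi(\frac14,\frac34)=89/36$.

**No. 15, triple $(1,3,5)$** ($W=7/5$, $\deg z=2$). By (F3), $\xi^2$ occurs in $F_1$. By quasi-smoothness at the point of index 5, $z\eta$ occurs in $F_2$. After changing $\eta$, the equations give $y\sim z\eta$ and $z\sim\xi^2$. So $(1,0),(2,1)\in\Delta$. Hence $B_1\le\Phi(1,\frac12)=19/5$ and $B_2\le7/5$.

**No. 21, triple $(1,3,5)$** ($W=9/10$, $\deg z=4$). By quasi-smoothness at $p$ and at the point of index 5, on $H$ we have
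$$F_1=sz-\alpha\xi^2-y(\eta+\cdots),\qquad F_2=y(s^4+\cdots)-\beta\xi^3-z(\eta+\kappa s\xi).$$
By (F3), $(\alpha,\beta)\ne(0,0)$.

* If $\alpha\ne0$, subtract a multiple of $\xi F_1$ from $F_2$ and change $\eta$, so that $\beta=\kappa=0$. Then $y\sim z\eta$ and $z\sim\xi^2$. So $\Delta$ contains $(\frac12,0)$ and $(2,1)$, hence also $(\frac12,\frac25)$. This gives $B_1\le\Phi(\frac12,\frac25)=11/4$ and $B_2\le9/5$.
* If $\alpha=0$, change $\eta$ so that $z=y\eta$. Then $y\sim\xi^3$, so $(3,0),(\frac34,\frac14)\in\Delta$. This gives $B_1\le\Phi(\frac34,\frac14,\frac15)=13/4$ and $B_2\le3/10$.

In all these cases (b) applies.

**No. 21, index 4** ($W=9/5$). The eliminated variables have weights 2 and 5. The second vanishes to order at least 3, because quadratic monomials in the local coordinates have even character. Since 3 is not an index, these two variables and $z_2$ isolate $p$. Lemma 3.3 applies with $\epsilon=3/5$ and $W/\epsilon=3$.

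This proves Proposition 4.1. $\square$

## 6. Points outside the base locus

Let $q\notin\operatorname{Bs}|L|$. It is a smooth point. Choose coordinates with $q=(1:0:\dots:0)$, and put $\ell=\{x_1=\dots=x_4=0\}$. We record two estimates.

**(I)** *Suppose a hyperplane section of degree $c$ passes through $q$ and is smooth there. Then Lemma 3.3 applies with $W/\epsilon=ca_5V$, and with $W/\epsilon=ca_4V$ if $\ell\not\subset X$.*

Indeed, $x_1,\dots,x_5$ isolate $q$, and $x_1,\dots,x_4$ suffice if $\ell\not\subset X$.

**(II)** *In Nos. 6, 9, 11, 15, suppose that $\ell\subset X$ and that $\{x_1=0\}$ is smooth at $q$. Then $q$ is good, and in No. 15 it is very good.*

To see this, let $H$ be defined by a general combination of the forms $x_0^{a_4-a_i}x_i$, $1\le i\le4$. Where $x_0\ne0$, these generate the rank 2 conormal bundle of $\ell$, so $H$ is smooth along that part of $\ell$. It is also smooth at the point of index $a_5$, because the triple there contains $a_4$.

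Moreover, $x_1$ is a local equation of $\ell$ on $H$ at $q$. Lemma 3.4 with $e=2$ gives, respectively,
$$B_1<\tfrac{45}{14},\ \tfrac{67}{18},\ 4,\ \tfrac52,\qquad B_2\le\tfrac{10}3,\ \tfrac{15}4,\ \tfrac{18}5,\ \tfrac{21}{10}.$$
This proves (II).

**Proposition 6.1.** *In Nos. 4, 5, 6, 7, 9, 11, 17, every point $q\notin\operatorname{Bs}|L|$ is good.*

*Proof.* First exclude No. 4. We have $a_1=a_2=1$.

Suppose $x_1$ and $x_2$ both vanish to order at least 2 at $q$. They isolate $q$ on a general $H\in|a_5L|$ through $q$. So Lemma 3.3 applies with $W/\epsilon=a_5V/2\le3$.

Otherwise we may assume that $\{x_1=0\}$ is smooth at $q$. In Nos. 5, 7, 17 we have $a_5V=4$, and (I) applies. In Nos. 6, 9, 11 we have $a_4V<4$, and (I) or (II) applies.

Now consider No. 4, and write $z=x_4$, $u=x_5$. A general $H\in|L|$ through $q$ is smooth at $q$, and $W=8/3$. Put $I=(x_1,x_2,x_3)$, and let $\Pi=\mathbb P(1,2,3)$ be the plane it defines. Curves through $q$ that are not in $\Pi$ satisfy $L\cdot C\ge\operatorname{mult}_qC$.

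Each $F_j|_\Pi$ lies in $\langle z^2,x_0^2z,x_0u\rangle$, and one of them contains $z^2$, by (F3). So a curve in $X\cap\Pi$ through $q$ is either $\ell$, or has degree $2/3$ and is smooth at $q$. If $\ell\not\subset X$, Lemma 3.3 therefore applies with $\epsilon=2/3$.

Suppose $\ell\subset X$. Let $\xi$ be a local equation of $\ell$ on $H$, and put $\eta=u$. Near $q$, the scheme $X\cap\Pi$ is $\{z^k=0\}\subset\Pi$, with $k\in\{1,2\}$. So $I\mathcal O_{H,q}=(\xi^k)$.

Choose $F_1$ in the pencil of equations so that $F_1|_\Pi\in(z^{k+1})$. Then
$$F_1\equiv ul_1+x_0^3l_2\pmod{I^2+zI+(z^{k+1})},$$
where $l_1,l_2$ are linear forms in $x_1,x_2,x_3$. They are independent, by quasi-smoothness along $\ell$. Since $H$ is general, they generate $I\mathcal O_{H,q}$.

We also have $l_2\equiv-ul_1\pmod{\xi^{k+1}}$. So for the lexicographic order, $\nu(l_1)=(k,0)$ and $\nu(l_2)=(k,1)$. Hence $B_1\le\Phi(k,1,\frac13)\le7/2$ and $B_2\le8/3$. $\square$

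**Proposition 6.2.** *In the other 59 families, every curve $Z\not\subset\operatorname{Bs}|L|$ contains a very good point.*

*Proof.* Choose $x_0$ not vanishing on $Z$, and let $q\in Z$ be general. Consider the member through $q$ of the pencil $\langle x_0^{a_1},x_1\rangle$. It is smooth at $q$: either it is transversal to $Z$, or it contains $Z$ and (F1) applies.

Outside Nos. 2, 3, 15, the table gives $a_1a_5V\le3$. So $q$ is very good by (I).

In Nos. 2, 3, 15, call a curve *special* if it is a component of $X\cap\{y_1=y_2=0\}$, in the notation (2), for some point of index $a_5$. There are finitely many special curves. By (2), if $\ell\subset X$ then $\ell$ is special. Since $q$ is general on $Z$, it lies on a special curve only if $Z$ is special.

*No. 15.* If $\ell\subset X$, use (II). Otherwise use (I), with $a_4V=21/10$.

*Nos. 2 and 3.* A special curve passes through a singular point, which is very good by Proposition 4.1. So assume that $q$ lies on no special curve. A general $H\in|L|$ through $q$ is smooth at $q$.

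In No. 2 we have $\dim R_2=16$ and $\dim R_1=5$. The forms of degree 2 vanishing to order at least 3 at $q$ make up a space of dimension at least 6. Hence they have no common factor. The members of $|L|$ through $q$ have the finite base locus $\ell\cap X$, so these forms isolate $q$ on $H$. We can take $\epsilon=3/2$, and $W/\epsilon=3$.

In No. 3, a curve with $L\cdot C<\operatorname{mult}_qC$ would lie in the plane $\{x_1=x_2=x_3=0\}=\mathbb P(1,2,2)\cong\mathbb P^2$. On this plane $F_2$ defines a conic. A line of this plane that lies on $X$ and passes through $q$ would be special. A smooth conic has $L\cdot C=1$. So we can take $\epsilon=1$, and $W/\epsilon=3$. $\square$

## 7. Proof of the theorem

We use Nadel vanishing in the following form. Let $\Theta\sim_{\mathbb Q}\theta L$ be effective with $\theta<1$, and let $\mathcal J$ be its multiplier ideal. Then $H^i(X,\mathcal J)=0$ for $i>0$. If $X$ is smooth along the cosupport of $\mathcal J$, then also $H^i(X,\mathcal J(L))=0$ for $i>0$. Both statements follow from Kawamata–Viehweg vanishing for $K_Y+\lceil\pi^*((j+1)L-\Theta)\rceil$, $j=0,1$, on a log resolution $\pi\colon Y\to X$.

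Suppose $\delta(X)\le1$. Let $v=\operatorname{ord}_E$ compute $\delta(X)$, and let $Z$ be its center. Then $\dim Z\le1$, and $Z$ contains no good point. By Proposition 4.1, $Z$ lies in the smooth locus of $X$.

Fix a prime divisor $G\not\supset Z$. Take an $m$-basis type divisor compatible with both $v$ and $\operatorname{ord}_G$, and remove its component along $G$. We obtain effective divisors $D_m\sim_{\mathbb Q}\theta_mL$ with
$$\theta_m\to\tfrac34,\qquad v(D_m)\to S(v).$$

**Step 1: $Z\not\subset\operatorname{Bs}|L|$.** Choose $n$ such that $nL$ is Cartier and $I_Z(nL)$ is globally generated. Let $M$ be a general member of this system, and fix a rational number $0<\varepsilon<1/(4n)$.

Take $\lambda<\delta(X)$ close to $\delta(X)$, and take $m\gg0$. Then $(X,\lambda D_m)$ is klt, while
$$\lambda v(D_m)+\varepsilon v(I_Z)>A(v).$$
The multiplier ideal of $\lambda D_m+\varepsilon M$ equals $\mathcal J(\lambda D_m\cdot I_Z^\varepsilon)$. It contains $I_Z$, because $(X,\lambda D_m)$ is klt and $\varepsilon<1$. It is contained in $I_Z$ by the displayed inequality.

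Hence $H^2(I_Z)=H^1(I_Z(L))=0$. Since $H^1(\mathcal O_X)=0$, we get $H^1(\mathcal O_Z)=0$. So $Z$ is a point or $\mathbb P^1$. In either case $L|_Z$ has a nonzero section, and this section lifts to $X$. This proves Step 1.

By Propositions 6.1 and 6.2, $X$ belongs to one of the 59 families of Proposition 6.2, and $Z$ is a smooth point $p\notin\operatorname{Bs}|L|$.

**Step 2: $v=\operatorname{ord}_p$ and $S(v)=3$.** Every curve through $p$ contains a very good point. So $A\ge\frac43S$ for all valuations whose center has positive dimension and contains $p$. Therefore, for $\lambda<4/3$ and $m\gg0$, the pair $(X,\lambda D_m)$ is klt in a punctured neighbourhood of $p$.

Let $\mathcal J$ be its multiplier ideal. Since $\lambda\theta_m<1$, we have $H^1(\mathcal J)=0$. So the constants surject onto $\mathcal O_{X,p}/\mathcal J_p$, which means $\mathfrak m_p\subset\mathcal J_p$. Thus $\lambda v(D_m)<A(v)+v(\mathfrak m_p)$. In the limit,
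$$\tfrac43S(v)\le A(v)+v(\mathfrak m_p)\le\tfrac43A(v)\le\tfrac43S(v).$$
Here we used the inequality $A(v)\ge3v(\mathfrak m_p)$, in which equality holds only for $\operatorname{ord}_p$. This proves Step 2.

**Step 3: contradiction.** Choose coordinates with $p=(1:0:\dots:0)$. The forms $x_1,x_2$ isolate $p$ on a general $H\in|a_5L|$ through $p$. So Lemma 3.3 applies with $\epsilon=1/a_2$.

The table gives $a_2a_5V\le9$, so $B_1+B_2\le10$. Proposition 3.1(d) now gives $S(\operatorname{ord}_p)\le11/4<3$. This contradicts Step 2. Hence $\delta(X)>1$. $\blacksquare$
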